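\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\ep{\epsilon}
\def\la{\lambda}
\def\de{\delta}
\def\om{\omega}
\def\ka{\kappa}
\def\al{\alpha}

\begin{document}

\title[Transition fronts in space-time ignition media]{Existence and nonexistence of transition fronts in space-time heterogeneous ignition media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether an ignition nonlinearity that depends arbitrarily on both space and time always admits a transition front. The answer depends on the dispersal operator. For classical diffusion on the line a transition front always exists, and the same holds for convolution dispersal at a sufficiently large rate. On the other hand, for every symmetric bounded kernel with an exponential moment, every dispersal rate and every ignition temperature, there is a smooth medium without transition fronts. Such media also exist for the fractional Laplacian and for classical diffusion in a cylinder. The existence proof uses two modified interface locations in place of monotonicity in space or time. The counterexamples come from moving reaction zones that sustain themselves while leaving a wake colder than the ignition temperature.
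\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about the reaction-diffusion equation
\begin{equation}\label{eq-local}
u_t=u_{xx}+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
is how much of the theory of traveling waves survives in a heterogeneous medium. Following Berestycki and Hamel (see \cite{BH12}), an entire solution $0\le u\le1$ is called a \textit{transition front} if there is a function $X:\R\to\R$ such that
\begin{equation}\label{def-front}
\lim_{x\to-\infty}u(t,x+X(t))=1,\quad \lim_{x\to\infty}u(t,x+X(t))=0\quad\text{uniformly in }t\in\R.
\end{equation}
For ignition nonlinearities, we refer to \cite{AW78,Ka64} for homogeneous media and to \cite{BH02} for space periodic media. In space heterogeneous media, i.e., $f=f(x,u)$, transition fronts were constructed by Mellet, Roquejoffre and Sire (see \cite{MRS10}) and by Nolen and Ryzhik (see \cite{NR09}). Zlato\v{s} extended these results to much more general reactions and to cylinders (see \cite{Zl13}). Time heterogeneous media, i.e., $f=f(t,u)$, were treated by W. Shen and Z. Shen (see \cite{SS-local}). The results of Zlato\v{s} in \cite{Zl17} cover all pure ignition reactions depending on either $x$ or $t$.

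When dispersal takes place by jumps, \eqref{eq-local} is replaced by
\begin{equation}\label{eq-nonlocal}
u_t=D(J*u-u)+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
where $J$ is a probability density and $D>0$ is the dispersal rate. Traveling waves in homogeneous media are studied in \cite{BFRW97,Cov}, and transition fronts in space heterogeneous KPP media in \cite{LZ}. In \cite{SS}, W. Shen and Z. Shen obtained transition fronts of \eqref{eq-nonlocal} in time heterogeneous ignition media. Their main tool is a \textit{modified interface location}: the true interface, which oscillates and has little regularity, is replaced by a curve that is built piece by piece and has positive and bounded speed.

The constructions for nonperiodic ignition media just mentioned all work with solutions that are monotone in $t$ when $f=f(x,u)$, or monotone in $x$ when $f=f(t,u)$. Neither monotonicity is available when $f$ depends on both variables, a case described in \cite{SS} as widely open. Nadin's critical waves (see \cite{Na15}) and the regularity theory of \cite{SS-reg} concern general media, but they do not decide whether a front satisfying \eqref{def-front} exists. To our knowledge this has remained unknown for ignition reactions, both for \eqref{eq-local} and for \eqref{eq-nonlocal}. We answer the question under the following hypotheses.
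\begin{itemize}
\item[\rm(H1)] $J:\R\to[0,\infty)$ is Borel measurable, even and bounded, $\int_\R J=1$, and $\int_\R J(x)e^{\la_0|x|}dx<\infty$ for some $\la_0>0$.
\item[\rm(H2)] $f:\R\times\R\times[0,1]\to[0,\infty)$ is Borel measurable, and there are $\theta\in(0,1)$ (the ignition temperature), $K>0$ and $f_{\min}\in C^1([0,1])$ such that for all $(t,x)$:
\begin{itemize}
\item $f(t,x,\cdot)$ and $f_{\min}$ are Lipschitz continuous with constant $K$;
\item $f(t,x,u)=f_{\min}(u)=0$ for $u\in[0,\theta]\cup\{1\}$;
\item $f(t,x,u)\ge f_{\min}(u)>0$ for $u\in(\theta,1)$.
\end{itemize}
\end{itemize}
The kernels considered in \cite{SS} satisfy (H1). Hypothesis (H2) asks for no continuity or recurrence in $(t,x)$ and no monotonicity near $u=1$. Our first result is the following.

\begin{thm}\label{thm-exist}
Suppose {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq-local} admits a transition front.
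\item[\rm(ii)] If {\rm(H1)} holds, there is $D_0=D_0(J,\theta,K,f_{\min})$ such that \eqref{eq-nonlocal} admits a transition front for every $D\ge D_0$. This front is continuous if $f$ is.
\end{itemize}
In both cases $X$ can be chosen continuously differentiable, and there are positive constants $c_1,c_2,\la$ and $W_\eta$, $\eta\in(0,1)$, depending on $f$ only through $\theta,K,f_{\min}$, such that for all $t\in\R$
\begin{gather*}
c_1\le\dot X(t)\le c_2,\qquad u(t,x+X(t))\le e^{-\la x}\ \text{ for }x\in\R,\\
u(t,x+X(t))\ge1-\eta\ \text{ for }x\le-W_\eta .
\end{gather*}
\end{thm}

In view of \cite{SS} one might expect the restriction on $D$ to be technical. It cannot be removed for any kernel.

\begin{thm}\label{thm-nonexist}
Suppose {\rm(H1)}, and let $D>0$ and $\theta\in(0,1)$. Let $f_0\in C^1([0,1])$ vanish on $[0,\theta]\cup\{1\}$ and be positive on $(\theta,1)$. Then there are $\de>0$, a nonnegative $\chi\in C_c^\infty((\theta,1))$ and a nonnegative $b\in C^\infty(\R^2)$ such that \eqref{eq-nonlocal} with
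\begin{equation}\label{bad-f}
f(t,x,u)=\de f_0(u)+b(t,x)\chi(u)
\end{equation}
has no transition front. The function $b$ satisfies $b(t+T,x+d)=b(t,x)$ for some $T,d>0$, and vanishes outside a strip around the line $x=\frac dTt$.
\end{thm}

The nonlinearity \eqref{bad-f} satisfies (H2). If $f_0$ is smooth with $f_0'(1)<0$, then on $0\le u\le1$ it also has all the regularity and monotonicity assumed in \cite{SS}, uniformly in $x$. Thus the existence theorem of \cite{SS} does not extend to space-time heterogeneous media. The same obstruction occurs for two other standard operators.

\begin{thm}\label{thm-other}
Let $\theta$ and $f_0$ be as in Theorem \ref{thm-nonexist}. For each of the equations
\begin{align*}
&u_t=-(-\partial_{xx})^{\al/2}u+f\quad\text{on }\R,\quad \al\in(1,2),\\
&u_t=\Delta u+f\quad\text{on }\R\times\T^n,\quad n\ge1,
\end{align*}
there is a nonlinearity of the form \eqref{bad-f} for which no transition front exists. Here $b$ is smooth and depends only on $x-t$, in which it is compactly supported, and on the variable in $\T^n$.
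\end{thm}

In the cylinder, \eqref{def-front} is required uniformly on $\T^n$. The first equation has traveling waves in homogeneous media (see \cite{MRS-frac}), and the second has transition fronts in space heterogeneous media (see \cite{Zl13}). Earlier nonexistence results on the line rely on a monostable region (see \cite{GLMW,NRRZ12}), on a bistable reaction (see \cite{Zl17}), or on a reaction that vanishes again after becoming positive (see \cite{Zl13}). None of these features is present here. We also show in Remark \ref{rem-theta} that the ignition temperature in Theorem \ref{thm-exist}(i) has to be constant, in contrast with \cite{Zl17}. We do not address uniqueness or stability, nor the best value of $D_0$.

The proofs consist of four steps.
\begin{itemize}
\item[\rm(i)] We adapt the idea of \cite{SS} to construct a modified interface location $Y$ ahead of the reaction zone. On each unit time interval $Y$ has one of two speeds, and it takes the larger one only if the solution exceeds a fixed level $\theta_*>\theta$ next to it. The comparison between a slow exponential tail and a faster burnt region, which underlies this choice, is due to Zlato\v{s} (see \cite[Lemma 2.5]{Zl13}).
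\item[\rm(ii)] Without monotonicity, such a hot point need not ignite anything, and the level set $\{u=\theta\}$ may retreat far behind $Y$. A counting argument yields a second modified interface location, a sawtooth curve that stays behind this level set. For the Laplacian, a fixed fraction of the heat released behind this curve is retained there. Hence a positive density of hot points ignites the wake (see Proposition \ref{prop-wake}).
\item[\rm(iii)] By compactness, ignition takes place within a bounded time, also for nonlocal operators close to the Laplacian. This bounds the interface width and gives Theorem \ref{thm-exist}.
\item[\rm(iv)] With jumps, heat can pass from the wake to the cold region without going through the reaction zone. We construct a moving source that keeps its own support above $\theta$ although its wake stays below $\theta$. Such a source detaches from any front and runs away from it. The mechanism resembles heat recirculation in burners (see \cite{LW74}).
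\end{itemize}

The rest of the paper is arranged as follows. Section \ref{sec-prelim} contains compactness and spreading lemmas. The modified interface locations are constructed in Section \ref{sec-modified}, and Theorem \ref{thm-exist} is proven in Section \ref{sec-construction}. Section \ref{sec-nonexist}, which is independent of Sections \ref{sec-modified} and \ref{sec-construction}, proves Theorems \ref{thm-nonexist} and \ref{thm-other}. A comparison principle and kernel estimates are collected in Appendix \ref{sec-app}.

\section{Compactness and uniform spreading}\label{sec-prelim}

In this section, we put \eqref{eq-local} and \eqref{eq-nonlocal} into one family and prove two lemmas that hold uniformly in it. Hypotheses (H1) and (H2) are in force through Section \ref{sec-construction}; for \eqref{eq-local} the choice of $J$ is immaterial.

If $\cL$ is one of the dispersal operators above and $P_t$ is its semigroup, then $u_t=\cL u+g$ means that
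\begin{equation*}
u(t,\cdot)=P_{t-s}u(s,\cdot)+\int_s^tP_{t-\tau}g(\tau,\cdot)\,d\tau
\end{equation*}
at every point and for all $s<t$. Nonlinearities are extended by $0$ for $u\notin[0,1]$. The Cauchy problem is well posed for bounded Borel data by the contraction principle. For comparison we use Lemma \ref{lem-comparison}. We write $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

After a dilation of $x$ we may assume, in the whole paper, that $\int_\R x^2J(x)dx=2$. With $\ep=D^{-1/2}$, a further dilation turns the operator in \eqref{eq-nonlocal} into
\begin{equation*}
\cL_\ep u=\ep^{-2}(J_\ep*u-u),\qquad J_\ep(x)=\ep^{-1}J(x/\ep),
\end{equation*}
and leaves (H2) unchanged. Set $\cL_0=\partial_{xx}$. We only consider $\ep\ge0$ so small that $\ep^2K<1$ and
\begin{equation}\label{exp-bound}
\cL_\ep e^{\mu x}\le2\mu^2e^{\mu x},\quad |\mu|\le1.
\end{equation}
This is possible because $\ep^{-2}\mu^{-2}\int_\R J(z)(\cosh(\ep\mu z)-1)dz\to1$ as $\ep\to0$, uniformly in $0<|\mu|\le1$.

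Let $f_{\max}(u)=K(\min\{u-\theta,1-u\})_+$. A Borel function $u:[0,\infty)\times\R\to[0,1]$ is called an \textit{$\ep$-solution} if
\begin{equation*}
u_t=\cL_\ep u+g\quad\text{for some Borel function }g\text{ with } f_{\min}(u)\le g\le f_{\max}(u).
\end{equation*}
By (H2), this includes the solutions of $u_t=\cL_\ep u+f(t,x,u)$ with initial values in $[0,1]$. By parabolic estimates, a $0$-solution lies in $W^{2,1}_{p,\rm loc}((0,\infty)\times\R)$ for all $p<\infty$ and is uniformly continuous on $[1,\infty)\times\R$.

\begin{lem}\label{lem-compact}
Let $\ep_k\to0$ and let $u_k$ be $\ep_k$-solutions. Along a subsequence, $u_k$ converges locally uniformly in $(0,\infty)\times\R$ to a $0$-solution, whose initial value is the weak-$*$ limit of $u_k(0,\cdot)$.
\end{lem}
\begin{proof}
Let $g_k$ be the source of $u_k$, and set $\tilde u_k(t)=\Gamma_t*u_k(0)+\int_0^t\Gamma_{t-s}*g_k(s)ds$. By scaling and Lemma \ref{lem-kernel}(iii), the total variation distance between the kernel of $e^{t\cL_{\ep_k}}$ and $\Gamma_t$ tends to $0$, uniformly for $t$ bounded away from $0$. Hence $u_k-\tilde u_k\to0$ locally uniformly for $t>0$. The functions $\tilde u_k$ are locally equicontinuous for $t>0$. Take a subsequence along which $u_k(0,\cdot)$ and $g_k$ converge weakly-$*$. Then $\tilde u_k$ converges locally uniformly to a solution of $u_t=u_{xx}+g$, and the inequalities $f_{\min}(u)\le g\le f_{\max}(u)$ pass to the limit almost everywhere.
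\end{proof}

We use the following classical result (see \cite{AW78,Ka64}). For each $\beta\in(\theta,1)$ there is $L(\beta)>0$ such that the solution of
\begin{equation}\label{kanel}
w_t=w_{xx}+f_{\min}(w),\qquad w(0,\cdot)=\beta\mathbf 1_{[-L(\beta),L(\beta)]},
\end{equation}
tends to $1$ locally uniformly as $t\to\infty$. Put $\theta_1=\frac{1+\theta}2$ and $L_0=L(\theta_1)$.

\begin{lem}\label{lem-spread}
There are $\ep_1>0$, $c_0>0$ and numbers $T_\eta>0$, $\eta\in(0,1)$, with the following property. If $\ep\le\ep_1$ and $u$ is an $\ep$-solution with $u(t_0,\cdot)\ge\theta_1$ on $[x_0-L_0,x_0+L_0]$, then
\begin{equation*}
u(t,x)\ge1-\eta\quad\text{whenever}\quad t\ge t_0+T_\eta+|x-x_0|/c_0 .
\end{equation*}
\end{lem}
\begin{proof}
Take $t_0=x_0=0$. Let $w^\ep$ solve \eqref{kanel} with $\beta=\theta_1$ and with $\cL_\ep$ in place of $\partial_{xx}$. There is $T_0$ such that $w^0(T_0,\cdot)>\theta_1$ on $[-L_0-1,L_0+1]$. By Lemma \ref{lem-compact} and uniqueness for \eqref{kanel}, the same holds for $w^\ep$ if $\ep\le\ep_1$. Comparison with translates of $w^\ep$ and induction give $u(kT_0,\cdot)\ge\theta_1$ on $[-L_0-k,L_0+k]$ for all integers $k\ge0$.

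Let $\dot\xi=f_{\min}(\xi)$ with $\xi(0)=\theta_1$, so that $\xi$ increases to $1$. By \eqref{exp-bound} and comparison,
\begin{equation*}
u(kT_0+\tau,x)\ge\xi(\tau)-e^{(K+2)\tau}\big(e^{x-k}+e^{-x-k}\big),\quad\tau\ge0.
\end{equation*}
Choose $\tau_\eta\ge0$ with $\xi(\tau_\eta)\ge1-\eta/2$, and $R_\eta$ with $2e^{(K+2)(\tau_\eta+T_0)-R_\eta}=\eta/2$. Then $u(kT_0+\tau,x)\ge1-\eta$ for $\tau\in[\tau_\eta,\tau_\eta+T_0]$ and $|x|\le k-R_\eta$. The lemma follows with $c_0=1/T_0$ and $T_\eta=\tau_\eta+(R_\eta+1)T_0$.
\end{proof}

\section{Modified interface locations and ignition of the wake}\label{sec-modified}

In this section, we show that the leading edge of a solution cannot move fast for a long time without igniting the region behind it. The result is stated in Subsection \ref{subsec-Y}, after the first modified interface location has been defined. Its proof occupies the remaining three subsections.

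\subsection{A modified interface location ahead of the reaction zone}\label{subsec-Y}

Fix
\begin{equation*}
c=\frac{c_0}2,\qquad \la=\min\Big\{1,\frac c4\Big\},\qquad c^*=c+\frac K\la,\qquad B=c^*+\frac1\la\ln\frac1\theta,
\end{equation*}
and fix $\theta_*\in(\theta,1)$ such that $f_{\max}(u)\le\frac{c\la}2u$ on $[0,\theta_*]$.

Let $u$ be an $\ep$-solution with $u(0,x)\le e^{-\la x}$. Set $y_0=0$. Given $y_n$, call $n$ \textit{active} if $u>\theta_*$ at some point of $[n,n+1]\times[y_n,\infty)$, and put
\begin{equation*}
y_{n+1}=\begin{cases}y_n+c^*,& n\text{ active},\\ y_n+c,&\text{otherwise}.\end{cases}
\end{equation*}
The modified interface location $Y:[0,\infty)\to\R$ is the piecewise linear function with $Y(n)=y_n$.

\begin{lem}\label{lem-Y}
There holds $u(t,x)\le e^{-\la(x-Y(t))}$ for all $t\ge0$ and $x\in\R$. If $n$ is active, then $u>\theta_*$ at some point of $[n,n+1]\times[y_n,y_n+B]$.
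\end{lem}
\begin{proof}
Suppose the bound holds at $t=n$. On $[n,n+1]$ let $E=e^{-\la(x-Y(t))}$, $z=u-E$ and $q=z_t-\cL_\ep z$. By \eqref{exp-bound}, $q\le g-\la(\dot Y-\frac c2)E$. If $n$ is active, this gives $q\le Ku-KE\le K|z|$.

Suppose $n$ is not active. For $x\ge y_n$ we have $u\le\theta_*$, so $q\le\frac{c\la}2z$. For $x<y_n$ we have $E\ge1$, so $q\le K(1-u)\le K|z|$. In all cases Lemma \ref{lem-comparison} gives $z\le0$ on $[n,n+1]$. The last claim follows from the bound and the definition of $B$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm-fast}
There are $\ep_0\in(0,\ep_1]$ and $N_0\in\N$ with the following property. Let $\ep\le\ep_0$ and let $u$ be an $\ep$-solution with $u(0,x)\le e^{-\la x}$. If an integer $n\ge0$ satisfies
\begin{equation}\label{fast}
y_{n+k}\ge y_n+2ck,\quad k=1,\dots,N_0,
\end{equation}
then $u(t,\cdot)\ge\theta_1$ on $[y_n-L_0,y_n+L_0]$ for some $t\in[n,n+N_0]$.
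\end{thm}

\subsection{A counting lemma}

For $S\subset\N$ let $s_N=\limsup_{a\to\infty}\#(S\cap[a,a+N))$, where $a$ runs through the integers. This sequence is subadditive, so
\begin{equation*}
\rho(S):=\lim_{N\to\infty}\frac{s_N}N=\inf_N\frac{s_N}N
\end{equation*}
exists. It is at least the upper density of $S$. For $k\in\N$ let ${\rm gap}(k)=\min\{n-k\,|\,n\in S,\ n\ge k\}$.

\begin{lem}\label{lem-count}
Suppose $\rho=\rho(S)>0$, and let $\de>0$. There is $M\in\N$ such that for every $N\ge M$ the following holds for some arbitrarily large $a$. With $\bar n=\max(S\cap[a,a+N))$, at least $\rho N/2$ elements $n\in S\cap[a,\bar n]$ satisfy
\begin{equation}\label{good}
{\rm gap}(k)\le M+\de(k-n)\quad\text{for all integers }k\in[n,\bar n].
\end{equation}
\end{lem}
\begin{proof}
Let $\eta=\rho^2\de/6$. Choose $R$ with $s_R\le(\rho+\eta)R$, and an integer $M\ge R/\eta$. If $a$ is large, every block $I\subset[a,\infty)$ of consecutive integers contains at most $(\rho+\eta)\#I+R$ elements of $S$. Take such an $a$ with $\#(S\cap[a,a+N))\ge\rho N$.

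Call a maximal block in $[a,\bar n]\setminus S$ \textit{long} if it has more than $M$ elements, and let $G$ be the total size of the long blocks. Removing them from $[a,a+N)$ leaves at most $N/M+1$ blocks. Therefore
\begin{equation*}
\rho N\le(\rho+\eta)(N-G)+R(N/M+1)\le(\rho+\eta)(N-G)+2\eta N,
\end{equation*}
so $G\le3\eta N/\rho$. If $n\in S\cap[a,\bar n]$ violates \eqref{good}, there is a long block $I$ with $0<\min I-n<\#I/\de$. The number of such $n$ is at most $G/\de\le\rho N/2$.
\end{proof}

\subsection{Ignition of the wake for the local equation}

The next proposition is where continuity of diffusion paths and dimension one are used.

\begin{prop}\label{prop-wake}
Let $u$ be a $0$-solution. Let $(y_n)_{n\ge0}$ satisfy $y_0=0$, $c\le y_{n+1}-y_n\le c^*$, and $u(n,x)\le e^{-\la(x-y_n)}$ for $n\ge1$. Suppose there is a set $S$ of positive integers with $\rho=\rho(S)>0$ such that for each $n\in S$
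\begin{equation*}
u(t_n,x_n)\ge\theta_*\quad\text{for some }(t_n,x_n)\in[n,n+1]\times[y_n,y_n+B].
\end{equation*}
Then $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$.
\end{prop}
\begin{proof}
\textit{Step 1. The wake is not much colder than $\theta$.} Choose $a_0$ with $u(1,x)\le\theta$ for $x\ge a_0$. Let $h$ be the bounded solution of $h_t=h_{xx}$, $t>1$, with $h(1,x)=\theta\min\{1,(x-a_0)_+\}$. Set
\begin{equation*}
v=u-h,\qquad Z(t)=\sup\{x\in\R\,|\,u(t,x)>\theta\}.
\end{equation*}
Then $0\le h\le\theta$, $|v|\le1$ and $v_t=v_{xx}+g$ with $g\ge0$. We claim that
\begin{equation}\label{sign}
v(t,x)\ge0\quad\text{for }t>1,\ x\le Z(t).
\end{equation}
We use the classical crossing argument of Sturm type (see \cite{Ma82,Ni62}). If \eqref{sign} fails, there are $t'>1$ and $x'<x''$ with $v(t',x')<0$ and $u(t',x'')>\theta$. The sets $\{v<0\}$ and $\{u>\theta\}$ are disjoint and relatively open in the strip $[1,t']\times\R$. On the first, $v_t\ge v_{xx}$. On the second, $(u-\theta)_t\le(u-\theta)_{xx}+K(u-\theta)$. By the maximum principle, each component of either set meets the line $t=1$. On this line, $\{v<0\}$ lies to the right of $a_0$ and $\{u>\theta\}$ lies to the left of $a_0$. We obtain two disjoint paths across the strip whose endpoints are in opposite orders on its two sides, which is impossible.

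Since $y_a\ge ca$, the heat kernel formula also shows that for each fixed $C>0$
\begin{equation}\label{h-limit}
h\to\theta\quad\text{uniformly on }[a,a+C]\times[y_a-C,\infty)\text{ as }a\to\infty.
\end{equation}

\textit{Step 2. A modified interface location behind $Z$.} If $u(t,\cdot)\le\theta$ on $[x',\infty)$, comparison gives
\begin{equation*}
u(t',x)\le\theta+e^{x'-x+(K+1)(t'-t)},\quad t'\ge t.
\end{equation*}
Evaluating at $(t_n,x_n)$ and setting $A=\max\{K+1,-\ln(\theta_*-\theta)\}$, we find
\begin{equation}\label{Z-lower}
Z(t)\ge y_n-A(1+t_n-t),\quad n\in S,\ 1\le t\le t_n.
\end{equation}

Apply Lemma \ref{lem-count} with $\de=c/(2A)$. We shall choose $N$ large and then $a$ large; all constants below are independent of $N$ and $a$. Call $n\in S\cap[a,\bar n]$ \textit{good} if it satisfies \eqref{good}, and list the good integers as $n_1<\dots<n_p=\bar n$.

Let $n$ be good and $t\in[n,\bar n)$. Put $k=\lfloor t\rfloor+1$ and apply \eqref{Z-lower} to the element $k+{\rm gap}(k)$ of $S$. With $M_1=A(3+M)$ this gives
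\begin{equation*}
Z(t)\ge y_k-A(3+{\rm gap}(k))\ge y_n+\frac c2(t-n)-M_1 .
\end{equation*}
Define
\begin{equation*}
\Lambda(t)=y_{n_j}+\frac c2(t-n_j)-M_1,\quad t\in[n_j,n_{j+1}),\ 1\le j<p.
\end{equation*}
Then $\Lambda\le Z$ on $[n_1,\bar n)$. The curve $\Lambda$ has slope $c/2$ between good times and jumps upward at good times. Write $\Lambda_*=\Lambda(\bar n-)$. By \eqref{sign} and continuity, $v(\bar n,\cdot)\ge0$ on $(-\infty,\Lambda_*]$.

\textit{Step 3. Heat is released behind $\Lambda$.} By uniform continuity there is $\tau\in(0,\frac12]$ such that $u(t,x_n)\ge\frac{\theta+\theta_*}2$ for all $n\in S$ and $t\in[t_n,t_n+\tau]$. For these $t$, \eqref{sign} gives $v\ge0$ on $x\le x_n$, and moreover $v(t,x_n)\ge\frac{\theta_*-\theta}2$. Comparison with the heat equation on a half line yields
\begin{equation*}
v(t,x)\ge\frac{\theta_*-\theta}2\,{\rm erfc}\Big(\frac{x_n-x}{2\sqrt{t-t_n}}\Big),\quad t\in(t_n,t_n+\tau],\ x\le x_n.
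\end{equation*}
On the other hand, $g\le K(1-u)$ implies
\begin{equation*}
1-u(t,\cdot)\ge e^{-K(t-n)}\,\Gamma_{t-n}*(1-u(n,\cdot)),\quad t>n,
\end{equation*}
and $1-u(n,x)\ge\frac12$ for $x\ge y_n+\la^{-1}\ln2$. Hence there is $\beta\in(0,\frac{1-\theta}2)$ such that $v\ge2\beta$ and $u\le1-\beta$ on each of the boxes
\begin{equation*}
Q_n=[t_n+\tfrac\tau2,t_n+\tau]\times[y_n-M_1-2,\,y_n-M_1-1],\quad n\in S.
\end{equation*}
If $a$ is large, \eqref{h-limit} gives $u\ge\theta+\beta$ on $Q_n$ for all good $n$. Therefore
\begin{equation}\label{g-lower}
g\ge g_0:=\min_{[\theta+\beta,1-\beta]}f_{\min}>0\quad\text{on }Q_n\text{ for all good }n.
\end{equation}

\textit{Step 4. A fixed fraction of this heat is retained.} Let $\nu=\frac12(1-e^{-c/2})$ and $M_2=2-\ln\nu$. For $t\in[n_1,\bar n)$ put
\begin{gather*}
\Lambda^-(t)=y_{n_1}-M_1-M_2-(t-n_1),\\
V(t,x)=\Big(1-e^{\frac c2(x-\Lambda(t))}-e^{\Lambda^-(t)-x}\Big)_+ .
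\end{gather*}
Then $0\le V\le1$, and $V(t,\cdot)$ is supported in $[\Lambda^-(t),\Lambda(t)]$, where $v\ge0$. Between good times both exponentials solve $w_t+w_{xx}=0$, so $V_t+V_{xx}$ is a nonnegative measure carried by the support of $V$. Integration by parts gives
\begin{equation*}
\frac d{dt}\int_\R vV\,dx\ge\int_\R gV\,dx .
\end{equation*}
At good times $V$ jumps upward, so $\int_\R vV\,dx$ does not decrease there either.

For good $n\le\bar n-2$, the box $Q_n$ lies in the time interval $(n,n+\frac32]\subset[n_1,\bar n)$, and on it $V\ge1-e^{-c/2}-\nu=\nu$. No point belongs to more than two boxes. By \eqref{g-lower},
\begin{equation*}
\int_\R v(\bar n,x)V(\bar n-,x)\,dx\ge\frac{\nu g_0\tau}4\Big(\frac{\rho N}2-2\Big).
\end{equation*}
We have $y_{n_1}-M_1\le\Lambda_*\le y_{n_1}-M_1+c^*N$. So for $N\ge M_2$ the support of $V(\bar n-,\cdot)$ lies in $I=[\Lambda_*-(c^*+2)N,\Lambda_*]$. Consequently there is $\mu\in(0,1-\theta)$ such that, for all large $N$,
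\begin{equation}\label{mass}
\int_Iv(\bar n,x)\,dx\ge2\mu|I|.
\end{equation}

\textit{Step 5. Ignition.} Fix $L\ge L(\theta+\frac\mu{10})$, with $L(\cdot)$ as in \eqref{kanel}, so large that $\int_{L^2}^\infty\Gamma_{L^2}(x)dx\le\frac\mu{30}$. Then fix $N$ so large that \eqref{mass} holds and $L^2+2L\le\mu|I|$.

Tile $I$ from its left end by intervals of length $2L$, and keep those at distance at least $L^2$ from $\Lambda_*$. The part of $I$ left uncovered has length at most $L^2+2L$. By \eqref{mass}, some kept interval $I'$ satisfies $\int_{I'}v(\bar n,x)dx\ge2\mu L$. Recall that $v(\bar n,\cdot)\ge0$ to the left of $\Lambda_*$ and $v\ge-1$ everywhere. For $x\in I'$ we get
\begin{equation*}
v(\bar n+L^2,x)\ge[\Gamma_{L^2}*v(\bar n,\cdot)](x)\ge\frac{2\mu}{e\sqrt{4\pi}}-\frac\mu{30}\ge\frac\mu6 .
\end{equation*}
Finally take $a$ large. By \eqref{h-limit}, $u(\bar n+L^2,\cdot)\ge\theta+\frac\mu{10}$ on $I'$. Comparison with a translate of the solution of \eqref{kanel} completes the proof.
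\end{proof}

\subsection{Proof of Theorem \ref{thm-fast}}

By Lemma \ref{lem-Y}, the function $u(n+\cdot,y_n+\cdot)$ satisfies the same hypotheses as $u$, and its sequence is $(y_{n+k}-y_n)_{k\ge0}$. So it suffices to treat $n=0$.

If the theorem fails, then for each large $j$ there is a counterexample $u_j$ with $\ep\le1/j$ and $N_0=j$. By Lemma \ref{lem-compact} and a diagonal argument, we may assume that $u_j$ converges to a $0$-solution $u$, and that for each $k$ the value $y_k$ and the activity of $k$ are eventually independent of $j$. The limiting sequence satisfies $y_k\ge2ck$ for all $k$. Hence the set $S$ of active positive integers has lower density at least $c/(c^*-c)$.

By Lemma \ref{lem-Y} and locally uniform convergence, Proposition \ref{prop-wake} applies to $u$. Thus $u(t,\cdot)>\theta_1$ on $[-L_0,L_0]$ for some $t>0$. The same then holds for $u_j$ with $j>t$ large, a contradiction. \qed

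\section{Bounded interface width and construction of transition fronts}\label{sec-construction}

In this section, we prove Theorem \ref{thm-exist}. We first show that the burnt region stays within a bounded distance of $Y$.

\begin{thm}\label{thm-width}
For each $\eta\in(0,1)$ there is $T'_\eta$ such that the following holds. If $\ep\le\ep_0$ and $u$ is an $\ep$-solution with $\theta_1\mathbf 1_{(-\infty,-1]}(x)\le u(0,x)\le e^{-\la x}$, then
\begin{equation*}
u(t,x)\ge1-\eta\quad\text{for }t\ge T'_\eta,\ x\le Y(t)-c^*(T'_\eta+1).
\end{equation*}
\end{thm}
\begin{proof}
Call $n$ \textit{fast} if it satisfies \eqref{fast}. Define integers $0=m_0<m_1<\cdots$ as follows. If $m_j$ is fast, let $m_{j+1}=m_j+1$. Otherwise choose $m_{j+1}\in(m_j,m_j+N_0]$ with $y_{m_{j+1}}<y_{m_j}+2c(m_{j+1}-m_j)$.

Given an integer $n\ge0$, let $n'$ be the last fast $m_j\le n$, or $n'=0$ if there is none. Adding the increments and recalling that $2c=c_0$, we get
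\begin{equation*}
0\le y_n-y_{n'}\le c_0(n-n')+c^*(N_0+1).
\end{equation*}
By Theorem \ref{thm-fast}, or by the initial condition if $n'=0$, there are $t_0\in[n',n'+N_0]$ and $x_0$ with $|x_0-y_{n'}|\le L_0+1$ such that $u(t_0,\cdot)\ge\theta_1$ on $[x_0-L_0,x_0+L_0]$. Lemma \ref{lem-spread} now gives $u(t,x)\ge1-\eta$ for $x\in[y_n-c^*,y_n]$ and $t\ge n+T'_\eta$, where
\begin{equation*}
T'_\eta=N_0+T_\eta+\frac{c^*(N_0+2)+L_0+1}{c_0}.
\end{equation*}
The same lemma, with $t_0=0$ and $x_0=x-L_0-1$, gives $u(t,x)\ge1-\eta$ for $x\le0$ and $t\ge T'_\eta$. Hence $u(t,x)\ge1-\eta$ for all $x\le y_n$ and $t\ge n+T'_\eta$. It remains to take $n=\lfloor t-T'_\eta\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
It suffices to treat $u_t=\cL_\ep u+f(t,x,u)$ for a fixed $\ep\in[0,\ep_0]$. Let $\phi(x)=\min\{1,(-x)_+\}$. For $k\in\N$ let $u^k$ be the solution with $u^k(-k,x)=\phi(x-\xi_k)$. The value $u^k(0,0)$ depends continuously on $\xi_k$. It tends to $0$ as $\xi_k\to-\infty$ by Lemma \ref{lem-Y}, and to $1$ as $\xi_k\to\infty$ since $f\ge0$. Choose $\xi_k$ so that $u^k(0,0)=\frac12$.

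After a translation, Lemma \ref{lem-Y} and Theorem \ref{thm-width} provide Lipschitz functions $Y^k:[-k,\infty)\to\R$ with $c\le\dot Y^k\le c^*$ such that
\begin{equation}\label{uniform}
\begin{split}
&u^k(t,x)\le e^{-\la(x-Y^k(t))},\quad t\ge-k,\ x\in\R,\\
&u^k(t,x)\ge1-\eta,\quad t\ge-k+T'_\eta,\ x\le Y^k(t)-c^*(T'_\eta+1).
\end{split}
\end{equation}
By the normalization, $Y^k(0)$ is bounded. Along a subsequence, $Y^k$ converges locally uniformly to some $Y:\R\to\R$.

If $\ep=0$, parabolic estimates give a further subsequence along which $u^k$ converges locally uniformly. Let $\ep>0$. The functions $J_\ep*u^k$ are equicontinuous, because translations are continuous in $L^1$ and $|u^k_t|\le\ep^{-2}+K$. So they converge locally uniformly along a subsequence. As in the regularity argument of \cite{SS}, we view the equation at a fixed $x$ as an ordinary differential equation. With $\sigma=\ep^{-2}-K>0$, it gives
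\begin{equation*}
|u^k-u^j|(t,x)\le e^{-\sigma R}+\ep^{-2}\int_{t-R}^te^{-\sigma(t-s)}\big|J_\ep*(u^k-u^j)\big|(s,x)\,ds
\end{equation*}
for every $R>0$ and all large $j,k$. Hence $u^k$ converges locally uniformly in this case too. If $f$ is continuous, then so are the $u^k$ and their limit.

The limit $u$ is an entire solution by dominated convergence, and it inherits \eqref{uniform}. The function $X(t)=\int_t^{t+1}Y(s)ds$ is continuously differentiable, with $c\le\dot X\le c^*$ and $Y\le X\le Y+c^*$. All the assertions follow, with $W_\eta=c^*(T'_\eta+3)$, after undoing the dilations.
\end{proof}

\section{Nonexistence of transition fronts}\label{sec-nonexist}

In this section, we prove Theorems \ref{thm-nonexist} and \ref{thm-other}. Rescaling time, we may take $D=1$. Thus $\cL$ is one of the operators $u\mapsto J*u-u$, $-(-\partial_{xx})^{\al/2}$ and $\Delta$. In the last case we suppress the variable in $\T^n$, and all limits are uniform in it. The constants of the previous sections are no longer in use.

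In Subsection \ref{subsec-precursor} we reduce nonexistence to a statement about the linear equation. It is verified for convolution dispersal in Subsection \ref{subsec-conv}, and for the other two operators in Subsection \ref{subsec-other}.

\subsection{Precursors}\label{subsec-precursor}

We need barriers of arbitrarily small speed, in the following form.
\begin{itemize}
\item[\rm(S)] For each $c>0$ there are bounded continuous functions $\Psi_c\ge0$ and $\gamma_c>0$ on $\R$ such that $\Psi_c(-\infty)=2$, $\Psi_c(\infty)=0$, and $w=\Psi_c(x-ct)$ solves $w_t=\cL w+\gamma_c(x-ct)$.
\end{itemize}
For convolution dispersal and for the Laplacian, take $\Psi_c(x)=2/(1+e^{\mu x})$ with $\mu>0$ small. Indeed, $|\Psi_c''(x+z)|\le\mu e^{\mu|z|}|\Psi_c'(x)|$. By Taylor's formula and the symmetry of $J$, we get $|\cL\Psi_c|\le\frac c2|\Psi_c'|$ for small $\mu$. Hence $\gamma_c=-c\Psi_c'-\cL\Psi_c>0$. For the fractional Laplacian, (S) is checked in Subsection \ref{subsec-other}.

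\begin{defn}
A \textit{precursor} of speed $c>0$ consists of bounded functions $\underline U$, $\overline U\ge0$ and $0\le\underline b\le b$, defined for all times, such that
\begin{equation*}
\underline U_t=\cL\underline U+\underline b,\qquad \overline U_t=\cL\overline U+b,
\end{equation*}
and the following hold:
\begin{itemize}
\item[\rm(P1)] $b$ is smooth and vanishes for large $|x-ct|$, and $\{\underline b>0\}$ contains points with arbitrarily large $t$;
\item[\rm(P2)] $\inf_{\{\underline b>0\}}\underline U>\theta$, $\ \sup\underline U<1$, and $\limsup_{x-ct\to\infty}\underline U<0$;
\item[\rm(P3)] $\limsup_{|x-ct|\to\infty}\overline U<\theta$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop-precursor}
Suppose that {\rm(S)} holds and that a precursor exists. Then there are $\chi$ and $\de>0$ such that $u_t=\cL u+f$, with $f$ given by \eqref{bad-f}, has no transition front.
\end{prop}
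\begin{proof}
Choose $\eta>0$ and $R>0$ such that $\underline U\ge\theta+\eta$ on $\{\underline b>0\}$, $\underline U\le1-\eta$ everywhere, and
\begin{equation*}
\underline U\le0\ \text{ for }x-ct\ge R,\qquad b=0\ \text{ and }\ \overline U\le\theta-3\eta\ \text{ for }|x-ct|\ge R.
\end{equation*}
In particular $\eta<\theta<1-\eta$. Take $\chi\in C_c^\infty((\theta,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[\theta+\eta,1-\eta]$. Then $f(t,x,\underline U)\ge\underline b$, so $\underline U$ is a subsolution for every $\de>0$.

Let $\eta_1=\eta/\sup\Psi_c$. For $a\in\R$ define
\begin{equation*}
W(t,x)=\overline U(t,x)+\eta+\eta_1\Psi_c(x-ct)+\Psi_{c/2}\big(x-\tfrac c2t-a\big).
\end{equation*}
Then
\begin{equation*}
W_t-\cL W=b+\eta_1\gamma_c(x-ct)+\gamma_{c/2}\big(x-\tfrac c2t-a\big).
\end{equation*}
Where $\theta<W<1$, either $|x-ct|\le R$ or $\eta<\Psi_{c/2}(x-\frac c2t-a)<1$. In both cases the argument of $\gamma_c$ or of $\gamma_{c/2}$ lies in a fixed compact set. So $W_t-\cL W\ge b+\de_0$ there, with $\de_0>0$ independent of $a$. Fix $\de=\de_0/\max f_0$. Then $W$ is a supersolution for every $a$.

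Suppose $u$ is a transition front. Choose $M$ such that $u(t,x)\ge1-\eta$ for $x\le X(t)-M$ and $u(t,x)\le\eta$ for $x\ge X(t)+M$. Choose $M'$ such that $\Psi_{c/2}\ge1$ on $(-\infty,-M']$ and $\Psi_{c/2}\le\eta$ on $[M',\infty)$. Given $s$, define $a$ by $\frac c2s+a=X(s)+M+M'$. Then $u(s,\cdot)\le W(s,\cdot)$. By comparison, for $t\ge s$,
\begin{equation*}
u(t,x)\le\theta\quad\text{if}\quad |x-ct|\ge R\ \text{ and }\ x\ge X(s)+M+2M'+\tfrac c2(t-s).
\end{equation*}
Since $u(t,\cdot)>\theta$ on $(-\infty,X(t)-M]$, it follows that
\begin{equation}\label{slow}
X(t)\le X(s)+\frac c2(t-s)+2(M+M'+R)\quad\text{for all }s\le t.
\end{equation}

Taking $t=0$ in \eqref{slow} shows that $X(s)-cs\to\infty$ as $s\to-\infty$. Fix $s$ with $X(s)-M\ge cs+R$. Then $u(s,\cdot)\ge\underline U(s,\cdot)$, and so $u\ge\underline U$ at all later times. In particular $u>\theta$ on $\{\underline b>0\}\cap\{t\ge s\}$. By (P1), $X(t)\ge ct-R-M$ for arbitrarily large $t$. This contradicts \eqref{slow}.
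\end{proof}

\subsection{Proof of Theorem \ref{thm-nonexist}}\label{subsec-conv}

Let $\cL u=J*u-u$. Its semigroup is convolution with the measure $e^{-t}\de_0+r_t(x)dx$, where $\de_0$ now denotes the Dirac mass and
\begin{equation}\label{rt}
r_t=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{*n}.
\end{equation}

Let $T\ge3$, $0<d\le1$ and $c=d/T$. Consider a bounded source $b\ge0$ with
\begin{equation}\label{source}
b(t+T,x+d)=b(t,x),\qquad b(t,x)=0\ \text{ for }|x-ct|>1,
\end{equation}
and let $Q=\int_0^T\int_\R b\,dx\,dt$. We split its potential $U(t)=\int_{-\infty}^tP_{t-s}b(s)ds$ as $U=U_0+U_1+U_2$, where
\begin{gather*}
U_0(t,x)=\int_{-\infty}^te^{s-t}b(s,x)\,ds,\\
U_1(t)=\int_{t-T}^tr_{t-s}*b(s)\,ds,\qquad U_2(t)=\int_{-\infty}^{t-T}r_{t-s}*b(s)\,ds.
\end{gather*}
Clearly $0\le U_0\le\sup b$ and $0\le U_1\le Q\sup J$. Both tend to $0$ as $|x-ct|\to\infty$; for $U_1$ this follows from the tightness of $\{r_\tau\}_{0\le\tau\le T}$. The next lemma shows that $U$ is bounded, and hence solves $U_t=\cL U+b$.

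\begin{lem}\label{lem-potential}
There is $C_0$, depending only on $J$, such that
\begin{gather*}
U_2\le\frac Qd+\frac{C_0Q}{\sqrt T}\ \text{ everywhere},\qquad U_2\ge\frac Qd-\frac{C_0Q}{\sqrt T}\ \text{ for }|x-ct|\le1,\\
\limsup_{x-ct\to\infty}U_2\le\frac{C_0Q}{\sqrt T}.
\end{gather*}
\end{lem}
\begin{proof}
By \eqref{source},
\begin{equation*}
U_2(t,x)=\int_{t-T}^t\int_\R b(s,z)\,H\big(t-s,(x-ct)-(z-cs)\big)\,dz\,ds,
\end{equation*}
where $H(\tau,y)=\sum_{j\ge1}r_{\tau+jT}(y+c(\tau+jT))$ for $\tau\in[0,T]$. By Lemma \ref{lem-kernel}(ii), replacing $r$ by $\Gamma$ changes $H$ by at most $CT^{-3/2}$.

Let $\varphi(t)=\Gamma_t(y+ct)$. Its derivative has the sign of $y^2-2t-c^2t^2$, so it changes sign at most once. Also $\varphi(t)\le(4\pi t)^{-1/2}$ and
\begin{equation*}
\int_0^\infty\varphi(t)\,dt=\frac1c\min\{1,e^{-cy}\}.
\end{equation*}
The sum $\sum_{j\ge1}\varphi(\tau+jT)$ differs from $\frac1T\int_{\tau+T}^\infty\varphi$ by at most the variation of $\varphi$ on $[T,\infty)$, which is at most $2(4\pi T)^{-1/2}$. Moreover $\frac1T\int_0^{2T}\varphi\le CT^{-1/2}$. Thus
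\begin{equation*}
\Big|H(\tau,y)-\frac1d\min\{1,e^{-cy}\}\Big|\le\frac C{\sqrt T},\quad\tau\in[0,T],\ y\in\R.
\end{equation*}
The lemma follows, since $\frac1d\min\{1,e^{-cy}\}\ge\frac1d-\frac2T$ for $|y|\le2$.
\end{proof}

We now construct a precursor. The source sits on a short interval for a long time $T$, at an intensity just sufficient to keep that interval hot. Shortly before moving on, it releases almost all of its heat in one burst, and this lights the next interval.

By Lemma \ref{lem-kernel}(i), there are $\ka\in(0,\frac12]$ and $\ell_0\in(0,\frac12]$ with $r_t(x)\ge\ka$ for $t\in[1,3]$ and $|x|\le\ell_0$. Choose $T\ge3$ and $N\ge1$ such that
\begin{equation*}
\om:=\frac{2C_0}{\sqrt T}\le\frac\ka8,\qquad \theta\Big(1+\frac2N\Big)<1.
\end{equation*}
Then choose $d>0$ so small that
\begin{equation*}
NdT\le1,\qquad (N+1)d\le\ell_0,\qquad (2\sup J+1)d\le\frac1N .
\end{equation*}
For $k\in\Z$ and $t\in[kT,(k+1)T)$ define
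\begin{equation*}
b_0(t,x)=\Big(d+\frac1N\mathbf 1_{[T-2,T-1]}(t-kT)\Big)\mathbf 1_{[kd,(k+N)d]}(x).
\end{equation*}
This source satisfies \eqref{source}, is supported in $|x-ct|\le\frac12$, and has $Q=md$ with $m=1+NdT\in[1,2]$. Let $U$ be its potential. The error term in Lemma \ref{lem-potential} is at most $\om d$.

Suppose $b_0(t,x)>0$, with $t\in[kT,(k+1)T)$. If $t\ge kT+1$, then
\begin{equation*}
U_0(t,x)\ge(1-e^{-1})d\ge\ka d.
\end{equation*}
If $t<kT+1$, consider the preceding burst, which takes place during $[kT-2,kT-1]$. It has total mass $d$, occurs between $1$ and $3$ time units before $t$, and lies within distance $(N+1)d\le\ell_0$ of $x$. Hence $U_1(t,x)\ge\ka d$. In both cases Lemma \ref{lem-potential} gives
\begin{equation}\label{hot}
U\ge m-\om d+\ka d\ge m+7\om d\quad\text{on }\{b_0>0\}.
\end{equation}
It also gives
\begin{equation}\label{upper}
\sup U\le m+\om d+\frac2N,\qquad \limsup_{x-ct\to\infty}U\le\om d.
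\end{equation}

The function $b_0$ is a sum of translates of multiples of two indicator functions of rectangles. So there is a smooth $\tilde b\ge b_0$ that satisfies \eqref{source} and has mass $\tilde Q\le md+\om d^2\le3d$. By Lemma \ref{lem-potential}, its potential $\tilde U$ satisfies
\begin{equation}\label{cold}
\limsup_{|x-ct|\to\infty}\tilde U\le m+3\om d.
\end{equation}
Set $\sigma=\theta/(m+4\om d)$ and
\begin{equation*}
\underline U=\sigma(U-2\om d),\qquad\underline b=\sigma b_0,\qquad\overline U=\sigma\tilde U,\qquad b=\sigma\tilde b.
\end{equation*}
Property (P1) is clear, and (P3) follows from \eqref{cold}. By \eqref{hot}, $\underline U\ge\sigma(m+5\om d)>\theta$ on $\{\underline b>0\}$. By \eqref{upper} and $m\ge1$, we have $\sup\underline U\le\theta(1+2/N)<1$ and $\limsup_{x-ct\to\infty}\underline U\le-\sigma\om d<0$. Thus (P2) holds, and Proposition \ref{prop-precursor} proves the theorem. \qed

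\subsection{Proof of Theorem \ref{thm-other}}\label{subsec-other}

In both cases we find a smooth traveling solution $\overline U\ge0$ of speed $1$, with a smooth source $b\ge0$, $b\not\equiv0$, compactly supported in the moving frame, such that
\begin{equation}\label{traveling}
\inf_{\{b>0\}}\overline U>\theta,\qquad\sup\overline U<1,\qquad\lim_{x-t\to-\infty}\overline U<\theta,\qquad\lim_{x-t\to\infty}\overline U=0.
\end{equation}
Taking $\underline b=b$ and subtracting a small positive constant from $\overline U$ to obtain $\underline U$ then gives a precursor, and Proposition \ref{prop-precursor} applies.

\textit{The fractional Laplacian.} The kernel of the semigroup is $p_t(x)=t^{-1/\al}p(t^{-1/\al}x)$, where $p$ is an even continuous probability density with $p(x)\le C(1+|x|)^{-1-\al}$. For $c>0$ let
\begin{equation*}
G_c(x)=\int_0^\infty p_t(x+ct)\,dt .
\end{equation*}
Since $\al>1$, dominated convergence shows that $G_c$ is continuous and $G_c(\infty)=0$. For $z\ge0$, the substitution $y=(ct-z)t^{-1/\al}$ gives
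\begin{equation*}
G_c(0)=\frac\al{2(\al-1)c},\qquad G_c(-z)=\int_\R\frac{\al\,p(y)}{(\al-1)c+z/t(y)}\,dy\quad(z>0).
\end{equation*}
For fixed $y$ we have $z/t(y)\to c$ as $z\to\infty$. So $G_c$ is bounded and $G_c(-\infty)=1/c$.

For bounded integrable $\gamma$, the function $[G_c*\gamma](x-ct)$ is the potential of the source $\gamma(x-ct)$. Taking for $\gamma_c$ a Gaussian of mass $2c$ proves (S).

Since $\al<2$, we have $G_1(0)>1$. Choose $\sigma$ with
\begin{equation*}
\frac{\theta}{G_1(0)}<\sigma<\min\Big\{\theta,\frac1{G_1(0)}\Big\}.
\end{equation*}
Let $\zeta$ be a smooth probability density supported in $[-\ell,\ell]$, and let $U=\sigma G_1*\zeta$. Then $U(-\infty)=\sigma<\theta$ and $U(\infty)=0$. If $\ell$ is small, then $\theta<U<1$ on $[-\ell,\ell]$. The function $U$ therefore attains its maximum. At a maximum point, $\sigma\zeta=-U'+(-\partial_{xx})^{\al/2}U>0$, so this point lies in $[-\ell,\ell]$. Hence $\overline U=U(x-t)$ satisfies \eqref{traveling}.

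\textit{The cylinder.} We use functions of $x$ and of one coordinate $z\in\T=\R/\Z$. The Green function of $-\Delta-\partial_x$ on $\R\times\T$ is
\begin{equation*}
G(x,z)=\min\{1,e^{-x}\}+\sum_{k\ne0}\frac{e^{2\pi ikz-x/2-\mu_k|x|}}{2\mu_k},\qquad\mu_k=\sqrt{\tfrac14+4\pi^2k^2}.
\end{equation*}
It is positive, smooth away from the origin, and tends to $+\infty$ at the origin. Its limits as $x\to-\infty$ and $x\to\infty$ are $1$ and $0$.

Take a smooth, concave, nondecreasing function $F$ with $F(r)=r$ for $r\le\frac{1+\theta}2$ and with $F$ equal to a constant less than $1$ for $r\ge1$. Then $U=F(\frac\theta2G)$ is smooth, and
\begin{equation*}
-\Delta U-U_x=-F''\big(\tfrac\theta2G\big)\big|\tfrac\theta2\nabla G\big|^2\ge0 .
\end{equation*}
The right side is not identically zero, and is supported in a compact set on which $U\ge\frac{1+\theta}2$. The limits of $U$ as $x\to\mp\infty$ are $\frac\theta2$ and $0$. Hence $\overline U=U(x-t,z)$ satisfies \eqref{traveling}. \qed

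\begin{rem}\label{rem-theta}
Theorem \ref{thm-exist}(i) fails if the ignition temperature is allowed to vary, by however small an amount. Let $0<\theta'<m<\theta$, and let $U$ be the convolution of $m\min\{1,e^{-x}\}$ with a smooth probability density $\zeta$. Then $-U''-U'=m\zeta$ and $U\le m$. Choose the support of $\zeta$ so close to $0$ that $U>\theta'$ on it. Let $\vartheta:\R\to[\theta',\theta]$ be smooth, equal to $\theta'$ on this support and to $\theta$ outside a bounded interval. Consider
\begin{equation*}
f(t,x,u)=\de\,\big(u-\vartheta(x-t)\big)_+(1-u)+m\zeta(x-t)\chi(u),\qquad\chi\in C_c^\infty((\theta',1)).
\end{equation*}
This reaction is positive exactly for $\vartheta(x-t)<u<1$. The proof of Proposition \ref{prop-precursor} applies with $\cL=\partial_{xx}$ and $\overline U=U(x-t)$. One replaces $\theta$ by $\theta'$ in the lower bound for $\underline U$ and in the choice of $\chi$, takes $\eta<\min\{\theta',1-\theta\}$, and takes $R$ so large that $\vartheta=\theta$ outside $[-R,R]$. Thus \eqref{eq-local} has no transition front for suitable $\chi$ and small $\de$.
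\end{rem}

\appendix

\section{Comparison principle and kernel estimates}\label{sec-app}

For completeness we prove two standard facts used above. In the first, $\cL$ is any of the operators in this paper. The functions involved are bounded on bounded time intervals, except that for $\cL_\ep$ we allow growth like $e^{|x|}$, which is harmless by \eqref{exp-bound}.

\begin{lem}\label{lem-comparison}
Suppose $z_t=\cL z+q$ on $[t_0,t_1]$, $z$ is bounded above, $z(t_0,\cdot)\le0$, and $q\le L|z|$ for some $L>0$. Then $z\le0$.
\end{lem}
\begin{proof}
Duhamel's formula for $e^{Lt}z$ gives
\begin{equation*}
z(t)\le\int_{t_0}^te^{-L(t-s)}P_{t-s}(q+Lz)(s)\,ds .
\end{equation*}
Since $q+Lz\le2Lz_+$, Gronwall's inequality applied to $\sup z_+(t,\cdot)$ proves the claim.
\end{proof}

\begin{lem}\label{lem-kernel}
Suppose {\rm(H1)} and $\int_\R x^2J(x)dx=2$, and let $r_t$ be given by \eqref{rt}.
\begin{itemize}
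\item[\rm(i)] $0\le r_t\le\sup J$, and $r_t(x)$ has a positive lower bound for $t\in[1,3]$ and small $|x|$.
\item[\rm(ii)] $\sup_x|r_t(x)-\Gamma_t(x)|\le Ct^{-3/2}$ for $t\ge1$.
\item[\rm(iii)] $\|r_t-\Gamma_t\|_{L^1}\to0$ as $t\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $J^{*n}\le\sup J$, and $r_t\ge\frac12e^{-3}J*J$ for $t\in[1,3]$. The function $J*J$ is continuous, and $[J*J](0)=\int_\R J^2>0$.

(ii) The Fourier transform of $r_t-te^{-t}J$ is $e^{-t}(e^{t\hat J}-1-t\hat J)$, where $\hat J$ is real and $1-\hat J(\xi)=\xi^2+O(\xi^4)$. For small $\xi_0>0$ and $|\xi|\le\xi_0$,
\begin{equation*}
\big|e^{-t(1-\hat J(\xi))}-e^{-t\xi^2}\big|\le Ct\xi^4e^{-t\xi^2/2},
\end{equation*}
and the integral of the right side is $O(t^{-3/2})$. For $|\xi|\ge\xi_0$ we have $|\hat J|\le q_0<1$, so the transform is bounded by $t^2e^{-(1-q_0)t}\hat J^2$, and $\hat J\in L^2$. The remaining terms are exponentially small in $t$. Fourier inversion gives (ii).

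(iii) By (ii), $\int_\R(\Gamma_t-r_t)_+\le Ct^{-1/2}+\int_{|x|>t}\Gamma_t\to0$. Since $\int_\R r_t\le1=\int_\R\Gamma_t$, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW78} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem{BFRW97} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, Arch. Rational Mech. Anal. 138 (1997), 105--136.

\bibitem{BH02} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, Comm. Pure Appl. Math. 55 (2002), 949--1032.

\bibitem{BH12} H. Berestycki and F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012), 592--648.

\bibitem{Cov} J. Coville, Travelling fronts in asymmetric nonlocal reaction diffusion equations: the bistable and ignition cases, preprint, hal-00696208.

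\bibitem{GLMW} C. Graham, T. S. Lim, A. Ma and D. Weber, Existence and non-existence of transition fronts in mixed ignition-monostable media, arXiv:1705.03563.

\bibitem{Ka64} Ya. I. Kanel', Stabilization of the solutions of the equations of combustion theory with finite initial functions, Mat. Sb. 65 (1964), 398--413.

\bibitem{LZ} T. S. Lim and A. Zlato\v{s}, Transition fronts for inhomogeneous Fisher-KPP reactions and non-local diffusion, arXiv:1403.0166.

\bibitem{LW74} S. A. Lloyd and F. J. Weinberg, A burner for mixtures of very low heat content, Nature 251 (1974), 47--49.

\bibitem{Ma82} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{MRS10} A. Mellet, J.-M. Roquejoffre and Y. Sire, Generalized fronts for one-dimensional reaction-diffusion equations, Discrete Contin. Dyn. Syst. 26 (2010), 303--312.

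\bibitem{MRS-frac} A. Mellet, J.-M. Roquejoffre and Y. Sire, Existence and asymptotics of fronts in non local combustion models, arXiv:1112.3451.

\bibitem{Na15} G. Nadin, Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 841--873.

\bibitem{Ni62} K. Nickel, Gestaltaussagen \"uber L\"osungen parabolischer Differentialgleichungen, J. Reine Angew. Math. 211 (1962), 78--94.

\bibitem{NRRZ12} J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlato\v{s}, Existence and non-existence of Fisher-KPP transition fronts, Arch. Ration. Mech. Anal. 203 (2012), 217--246.

\bibitem{NR09} J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1021--1047.

\bibitem{SS} W. Shen and Z. Shen, Transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity, arXiv:1410.4611.

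\bibitem{SS-local} W. Shen and Z. Shen, Transition fronts in time heterogeneous and random media of ignition type, J. Differential Equations 262 (2017), 454--485.

\bibitem{SS-reg} W. Shen and Z. Shen, Regularity of transition fronts in nonlocal dispersal evolution equations, arXiv:1504.02525.

\bibitem{Zl13} A. Zlato\v{s}, Generalized traveling waves in disordered media: existence, uniqueness, and stability, Arch. Ration. Mech. Anal. 208 (2013), 447--480.

\bibitem{Zl17} A. Zlato\v{s}, Existence and non-existence of transition fronts for bistable and ignition reactions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1687--1705.

\end{thebibliography}

\end{document}
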